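\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\poly}{poly}
\newcommand{\GapCore}{\textsc{GapCore}}
\newcommand{\GapDeg}{\textsc{GapDegeneracy}}
\newcommand{\MCVP}{\textsc{MCVP}}

\title{The Exact Threshold for Approximating\\ Dynamic Core Values and Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Couto and Fernandes showed that, under SETH, a $(2-\epsilon)$-approximation of a core value in a dynamic graph with $m$ edges costs $m^{1-o(1)}$ time per operation. We determine exactly how far this lower bound extends. For fixed integers $1\le a<b$, telling core value at most $a$ from core value at least $b$ costs $m^{1-o(1)}$ time under SETH if $b<2a$, and can be done in $\tilde O(\sqrt m)$ time if $b\ge 2a$. For the degeneracy, which is the largest core value, the same boundary separates $m^{1-o(1)}$ time from $O(\log^4 n)$ time.

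On arbitrary graphs, we estimate any core value $K\ge1$ by an integer between $K$ and $2K-1$ in $\tilde O(m^{3/4})$ time per operation. Under SETH, no truly sublinear algorithm can lower the bound $2K-1$ at even one value of $K$. On graphs of degeneracy at most $D$, we maintain an integer between the degeneracy and the maximum average degree in $\poly(D,\log n)$ time per update. All the algorithms are deterministic, and their update times are amortized.
\end{abstract}

\section{Introduction}

The $k$-core of a graph is the largest subgraph in which all degrees are at least $k$~\cite{Seidman}. The \emph{core value} $K_v$ of a vertex $v$ is the largest $k$ such that the $k$-core contains $v$, and the \emph{degeneracy} $d(G)$ of a graph $G$ is its largest core value. In a static graph, all these numbers can be computed in linear time~\cite{MB}.

When edges are inserted and deleted, it is hard to beat recomputation. Couto and Fernandes~\cite{CF} proved that, under the strong exponential time hypothesis (SETH)~\cite{IP}, even a $(2-\epsilon)$-approximation of one core value needs $m^{1-o(1)}$ time per update or query. Their reduction produces graphs in which that value is either at most $a$ or at least $2a-2$. Majewski and Pilipczuk~\cite{MP} ruled out the same ratio for the degeneracy. In the other direction, De Man, Dhulipala, Gowda and Wang~\cite{DDGW} recently maintained $(2+\epsilon)$-approximations of all core values in $O(\epsilon^{-5}\log n)$ amortized time. With $\epsilon<1/a$, this tells $K_v\le a$ from $K_v\ge 2a+1$.

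These results do not say where the hardness ends. The gap between $a$ and $2a$ is especially delicate. The $a$-th power of a long path has all core values equal to $a$. Adding $a(a+1)/2$ edges turns it into the $a$-th power of a cycle, where they all equal $2a$. So a constant number of updates can change the answer at every vertex, while the density changes by a factor of only $1+O(1/n)$. Neither explicit estimates nor approximate densities can handle this gap efficiently.

\subsection{Our contributions}

Fix integers $1\le a<b$. In $(a,b)$-\GapCore{} one must tell $K_v\le a$ from $K_v\ge b$ for a queried vertex $v$. In $(a,b)$-\GapDeg{} one must do the same for $d(G)$. We show that the lower bound of~\cite{CF} holds for these problems precisely when $b<2a$.
\begin{itemize}
\item If $b<2a$, then under SETH both problems need $m^{1-o(1)}$ amortized time per update or query, even on graphs of bounded degree (Theorem~\ref{thm:hard}).
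\item If $b\ge2a$, then fully dynamic \GapDeg{} takes $O(a^4\log^4 n)$ amortized time per update (Corollary~\ref{cor:deg}). More generally, the exact $k$-core can be maintained in $O(k^4\log^4n)$ amortized time whenever the maximum average degree is at most $k$ (Theorem~\ref{thm:kcore}).
\item If $b\ge 2a$, then \GapCore{} takes $O(\sqrt{am}\log^2n)$ amortized time per operation in the fully dynamic setting, and $O(a^3\log^4 n)$ in the incremental setting (Theorems~\ref{thm:inc} and~\ref{thm:full}).
\item With no bound on the core values, an integer in $[K_v,2K_v-1]$ can be reported for any non-isolated vertex in $O(m^{3/4}\log^2n)$ amortized time per operation. Among truly sublinear algorithms, this guarantee is optimal at every value of $K_v$, under SETH (Corollary~\ref{cor:all}).
\end{itemize}
In particular, ratio $2$ is polynomially easier than every smaller ratio. We do not obtain ratio $2$ in polylogarithmic time for unbounded core values; see Section~\ref{sec:conclusion}.

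\subsection{Our techniques}

The lower bound refines the circuit gadgets of~\cite{CF}. The main work is in the algorithms for $b=2a$.

When the $k$-core is computed by deleting vertices of degree below $k$, a connected set of vertices of degree exactly $k$ stays or goes as a whole. We therefore peel in rounds that delete entire components of this kind. Progress is measured by the \emph{excess}, the total amount by which degrees exceed $k$. If the maximum average degree is at most $k$, the excess falls geometrically, although the number of vertices need not. The edges cut in a round are few compared with the excess, and they describe the round implicitly. To make the rounds dynamic, each round postpones edge deletions for a period proportional to its excess budget. During such a period its outcome is monotone, which keeps the number of changes from multiplying from one round to the next.

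For individual vertices, the graph may also have dense parts, where the excess does not fall. In that case we set aside the $(a+1)$-core and show that, after $t$ updates, the undecided part of the graph has excess $O(t)$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:reduction} gives the reduction, and Section~\ref{sec:hard} derives the lower bounds. Section~\ref{sec:deg} treats the degeneracy, Section~\ref{sec:core} treats individual core values, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Related work}

\paragraph{Dynamic core decomposition.}
Sun, Chan and Sozio~\cite{SCS} obtained ratio $4+\epsilon$ in polylogarithmic time, and ratio $2+\epsilon$ for insertions only. The fully dynamic ratio $2+\epsilon$ is from~\cite{DDGW}. Couto and Fernandes~\cite{CF} maintain the $2$-core in polylogarithmic time using dynamic connectivity. This is the case $a=1$ of the gap $(a,2a)$, and they asked whether ratio $2$ can be achieved efficiently in general.

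\paragraph{Dynamic degeneracy.}
As observed in~\cite{MP}, the arboricity algorithm of Christiansen and Rotenberg~\cite{CR} maintains an integer in $[d,2d+3]$ in $\poly(D,\log n)$ worst-case time, where $d=d(G)\le D$. Taking $\epsilon<1/D$ in~\cite{DDGW} gives $[d,2d]$ with amortized time. We reach $[d,2d-1]$, which is optimal under SETH.

\paragraph{Peeling in rounds.}
Anderson and Mayr~\cite{AM} found the factor-two threshold for parallel algorithms, using circuit gadgets on one side and rounds of peeling on the other. Dynamic hierarchies of peeling rounds appear in~\cite{BHNT,SCS}. Components of degree-$k$ vertices are studied in $k$-core percolation under the name \emph{corona clusters}~\cite{GDM}. Rebuilding levels at geometrically spaced intervals is a standard device~\cite{BS}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and have a fixed set $V$ of $n\ge2$ vertices. We let $m\ge n$ be a known upper bound on the number of edges at any time. Degree thresholds are assumed to be $O(n)$. We write $G[Z]$ for the subgraph induced by $Z$, and $\mad(G)=\max_{Z\ne\emptyset}2|E(G[Z])|/|Z|$ for the maximum average degree.

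\paragraph{Core decomposition.}
Deleting vertices of degree at most $a$ one at a time, for as long as possible and in any order, leaves the $(a+1)$-core. One edge update changes each core value by at most one.

\begin{lemma}\label{lem:sparse}
Let $a\ge1$ and $Q=\{v:K_v\le a\}$. Every $Z\subseteq V$ that meets $Q$ satisfies
\[
\sum_{v\in Z\cap Q}\deg_{G[Z]}(v)<2a\,|Z\cap Q|.
\]
In particular, $d(G)\le a$ implies $\mad(G)<2a$.
\end{lemma}

\begin{proof}
Delete the vertices of $Q$ as above. Charge each edge of $G[Z]$ with an end in $Q$ to the end deleted first. Each vertex of $Z\cap Q$ is charged at most $a$ edges. The sum counts each edge at most twice, and counts only once those charged to the last vertex of $Z\cap Q$. So it is at most $2a|Z\cap Q|-a$.
\end{proof}

\paragraph{Dynamic graph problems.}
An algorithm is \emph{fully dynamic} if it supports edge insertions and deletions, \emph{partially dynamic} if it supports only one of the two, and \emph{incremental} if it supports only insertions. When we say that one of our algorithms has amortized update time $u$ and query time $q$, we mean that preprocessing, $x$ updates and $y$ queries together take $O((m+x)u+yq)$ time. The amortized lower bounds of~\cite{CF} apply to such algorithms.

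\begin{problem}[$(a,b)$-\GapCore]
Maintain a graph under edge updates. On a query $v$, answer \emph{low} if $K_v\le a$ and \emph{high} if $K_v\ge b$. Otherwise either answer is allowed.
\end{problem}

The problem $(a,b)$-\GapDeg{} is the same with $d(G)$ in place of $K_v$. Nothing is promised about the graph. The answer \emph{low} certifies a value below $b$, and \emph{high} certifies a value above $a$. Increasing $b$ only makes the problems easier, so it suffices to treat $b=2a-1$ and $b=2a$.

\paragraph{Dynamic connectivity.}
Holm, de Lichtenberg and Thorup~\cite{HDT} maintain a spanning forest deterministically in $O(\log^2n)$ amortized time per edge update, starting from the edgeless graph. We give each vertex a constant number of Boolean flags, and keep the forest in Euler tour trees~\cite{HK} augmented with flag counts. Then each of the following takes $O(\log n)$ time: changing a flag, computing an identifier for the component of a vertex, and finding a vertex with a given flag in that component, if there is one. By inspecting the affected components at each change, we also maintain the number of components in which a given flag is absent. We call this a \emph{component structure}.

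\section{Reduction from circuit value to the gap problems}\label{sec:reduction}

Following~\cite{CF}, a \emph{bounded monotone circuit} is an acyclic digraph whose vertices (gates) are labeled $0$, $1$, AND or OR, and whose arcs are called wires. All in- and out-degrees are at most two. Constant gates have in-degree zero and out-degree at most one. A designated output gate $g^*$ has out-degree zero. Missing inputs count as~$0$.

\begin{problem}[\MCVP]
Maintain a bounded monotone circuit with $N$ gates under wire insertions and deletions. On a query, report the value of $g^*$.
\end{problem}

The gadget below is based on the AND gadget of~\cite[Section~3.2]{CF}, a thick path that can be peeled from either end. The extra unit in the gap comes from output vertices that support the path and need no support from later gates. Feeding the output back to the inputs is an idea also used in~\cite[Section~5]{CF}.

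\begin{proposition}\label{prop:reduction}
Let $a\ge2$. From a bounded monotone circuit $C$ with $N$ gates one can build, in $O(a^3N)$ time, a graph $G_C$ of maximum degree less than $3a$ with a vertex $s^*$ such that:
\begin{enumerate}
\item[(i)] if $g^*$ has value $1$, then $K_{s^*}\ge2a-1$;
\item[(ii)] if $g^*$ has value $0$, then $d(G_C)\le a$.
\end{enumerate}
Each wire insertion (deletion) corresponds to at most $a^2$ edge insertions (deletions).
\end{proposition}

\begin{proof}
\emph{Closing the circuit.}
Let $c_1,\dots,c_q$ be the $1$-gates. Add OR gates $p_1,\dots,p_q$, the path $g^*\to p_1\to\dots\to p_q$, and the wires $p_j\to c_j$. Relabel all constant gates as OR. The resulting digraph $C'$ has no loops, and its in- and out-degrees are at most two. Call a set $S$ of its gates \emph{supported} if every OR gate in $S$ receives a wire from $S$ and every AND gate in $S$ receives two.

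If $g^*$ has value $1$, the gates of value $1$ together with $p_1,\dots,p_q$ form a supported set. Conversely, let $S$ be nonempty and supported. By induction along a topological order of $C$, every gate of $C$ in $S$ has value $1$. Also, $S$ contains a directed cycle, and every cycle of $C'$ passes through $g^*$. So if $g^*$ has value $0$, no nonempty set is supported.

\emph{The graph.}
Put $r=a-1$ and $\ell=2r(2r+1)$. Every gate of $C'$ gets a copy of the following gadget. It has a \emph{spine} $x_1,\dots,x_\ell$, in which $x_i$ and $x_j$ are adjacent when $1\le|i-j|\le r$. It also has two \emph{ports}, each consisting of $r$ further vertices. Split the spine into $2r$ blocks of $2r+1$ vertices, one block for each port vertex, and join each port vertex to its whole block.

A wire $g\to g'$ occupies a free port $y_1,\dots,y_r$ of $g$. This port can be attached to the spine $x_1,\dots,x_\ell$ of $g'$ in two ways:
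\begin{align*}
\text{on the left, by the edges }& y_jx_i && (1\le i\le j\le r),\\
\text{on the right, by the edges }& y_jx_{\ell+1-i} && (i,j\ge1,\ i+j\le r+1).
\end{align*}
If $g'$ is an OR gate, the wire uses both attachments. If $g'$ is an AND gate, the wire uses one attachment, on a side not used by another wire entering $g'$. A wire keeps its port and side until it is deleted. Let $s^*$ be any vertex in the gadget of $g^*$.

For $i\le r$, the vertex $x_i$ has $i-1$ spine neighbors to its left, and a left attachment gives it $r+1-i$ more neighbors. Thus one left attachment brings the number of left neighbors of every spine vertex to exactly $r$. The same holds on the right. The port vertex $y_j$ gets at most $j+(r+1-j)=a$ edges from its wire. Hence all degrees are at most $3a-1$, and the claims on size and updates follow.

\emph{Proof of (i).}
Take the union of the gadgets of a supported set containing $g^*$. Within this union, every spine has an attachment on each side. So every spine vertex has at least $r$ left neighbors, at least $r$ right neighbors, and the port vertex of its block. Every port vertex has the $2r+1$ neighbors in its block. The minimum degree is therefore at least $2r+1=2a-1$.

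\emph{Proof of (ii).}
We delete the gadgets one at a time. While any remain, the set of remaining gates is not supported. So it contains an OR gate that receives no wire from it, or an AND gate that receives at most one. The spine of that gate has at most one remaining attachment. Delete its vertices in order, starting from a side with no attachment. At its deletion, each has at most $r$ neighbors on the other side and one port vertex, so its degree is at most $a$. Then delete the port vertices of the gadget, which now have degree at most $a$. In this way the whole graph is deleted, so $d(G_C)\le a$.
\end{proof}

\section{Hardness results}\label{sec:hard}

We use the following lower bound, whose proof follows the method of Abboud and Vassilevska Williams~\cite{AW}.

\begin{lemma}[{\cite[Section~4.3]{CF}}]\label{lem:seth}
Assume SETH and let $\delta>0$. Fully dynamic \MCVP{} has no algorithm with polynomial preprocessing time and $O(N^{1-\delta})$ amortized update and query time. The same holds for partially dynamic \MCVP{} with worst-case times.
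\end{lemma}

\begin{theorem}\label{thm:hard}
Assume SETH, and fix $\delta>0$ and integers $a<b<2a$. Neither $(a,b)$-\GapCore{} nor $(a,b)$-\GapDeg{} has a fully dynamic algorithm with polynomial preprocessing time and $O(m^{1-\delta})$ amortized update and query time. The same holds for partially dynamic algorithms with worst-case times. This is so even if the maximum degree is less than $3a$ and the queried vertex is fixed.
\end{theorem}

\begin{proof}
The inequalities force $a\ge2$. On the graph $G_C$ of Proposition~\ref{prop:reduction}, an algorithm for either problem answers \emph{high} (for the vertex $s^*$) exactly when $g^*$ has value $1$. Since $a$ is fixed, $G_C$ has size $O(N)$ and a wire update costs $O(1)$ edge updates. Now apply Lemma~\ref{lem:seth}.
\end{proof}

The other lower bounds for \MCVP{} in~\cite[Section~4]{CF} transfer in the same way.

\section{\GapDeg{} algorithm}\label{sec:deg}

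This section proves the following statement, which we will apply with $k=2a$.

\begin{theorem}\label{thm:kcore}
For every $k\ge1$ there is a deterministic fully dynamic algorithm with $O(k^4\log^4n)$ amortized update time that, after each update, does one of the following:
\begin{enumerate}
\item[(i)] it correctly reports that $\mad(G)>k$; or
\item[(ii)] it reports whether the $k$-core is empty, and can test whether any given vertex is in the $k$-core in $O(\log n)$ time.
\end{enumerate}
\end{theorem}

Throughout the section, every subgraph is regarded as a graph on all of $V$, with the missing vertices isolated.

\subsection{Using components to peel the graph}

In a graph $J$, a vertex is \emph{heavy} if its degree exceeds $k$, and \emph{light} otherwise. It is \emph{deficient} if its degree is below $k$. A vertex is \emph{doomed} if some path of light vertices, possibly of length zero, leads from it to a deficient vertex. Let $S(J)$ be the set of vertices that are not doomed, called \emph{survivors}. Let $\partial(J)$ be the set of edges joining a doomed vertex to a survivor. The surviving end of such an edge is always heavy.

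For $Q\subseteq V$, define the \emph{excess}
\[
P_Q(J)=\sum_{v\in Q}\max\{\deg_J(v)-k,\,0\},\qquad P(J)=P_V(J).
\]
Since $k+p\le(k+1)p$ for $p\ge1$, at most $(k+1)P(J)$ edges of $J$ have a heavy end.

\begin{lemma}\label{lem:mono}
If $J\subseteq J'$, then $S(J)\subseteq S(J')$. Moreover, $S(J')$ contains every vertex of the $k$-core of $J'$.
\end{lemma}

\begin{proof}
Let $v$ be doomed in $J'$, and take a path witnessing this. Its vertices are light in $J$, and its last vertex is deficient in $J$. Follow the path from $v$ to the first vertex that is deficient in $J$. Every earlier vertex has degree exactly $k$ in both graphs, and hence the same incident edges in both. So this part of the path lies in $J$, and $v$ is doomed in $J$.

For the second claim, let $J$ be the $k$-core of $J'$. Its only deficient vertices are the isolated ones outside the core, so all vertices of the core survive in $J$.
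\end{proof}

\begin{lemma}\label{lem:progress}
Let $S=S(J)$, $J'=J[S]$ and $Q\subseteq V$. Then
\[
(k+1)\,P_Q(J')\le k\,P_Q(J)+\sum_{v\in S\cap Q}\bigl(\deg_{J'}(v)-k\bigr).
\]
\end{lemma}

\begin{proof}
Vertices outside $S$ contribute nothing to the left side. For $v\in S\cap Q$, put $p=\deg_J(v)-k\ge0$ and $p'=\deg_{J'}(v)-k\le p$. It suffices to show that $(k+1)\max\{p',0\}\le kp+p'$. If $p'\ge0$, this follows from $p'\le p$. If $p'<0$, then $v$ has a doomed neighbor in $J$. So $v$ is heavy in $J$, and $kp\ge k\ge-p'$.
\end{proof}

\subsection{Levels with postponed deletions}

Define the budgets
\[
B_i=n^2\Bigl(\frac{k+1/2}{k+1}\Bigr)^i,
\]
and let $h=O(k\log n)$ be the least integer with $B_h<1$. For $0\le i\le h$, let $t_i$ be the largest power of two that is at most $1+B_i/4$. Then $t_i\ge B_i/8$, $t_{i+1}$ divides $t_i$, and $t_h=1$.

\emph{Time} $x$ is the moment after $x$ updates. An \emph{$i$-epoch} is an interval of times of the form $[jt_i,(j+1)t_i)$, for an integer $j$. Let $G_i$ be the union of all versions of $G$ from the start of the current $i$-epoch to the present. Then
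\begin{equation}\label{eq:stale}
G_0\supseteq G_1\supseteq\dots\supseteq G_h=G
\qquad\text{and}\qquad
|E(G_i)\setminus E(G)|\le t_i-1\le B_i/4 .
\end{equation}
Level $i$ performs one round of peeling in $G_i$. Starting from $Z_0=V$, we set
\[
H_i=G_i[Z_i],\qquad Z_{i+1}=S(H_i),\qquad F_i=\partial(H_i).
\]
Isolated vertices are doomed, so $Z_{i+1}\subseteq Z_i$, and hence $H_{i+1}\subseteq H_i$.

\begin{lemma}\label{lem:levels}
The levels have the following properties.
\begin{enumerate}
\item[(a)] Every $Z_i$ contains all vertices of the $k$-core of $G$.
\item[(b)] If $\mad(G)\le k$, then $P(H_i)\le B_i$ for all $i\le h$.
\item[(c)] If $P(H_h)\le B_h$, then $Z_{h+1}$ is the vertex set of the $k$-core of $G$.
\item[(d)] During an $i$-epoch, $H_i$ and $Z_{i+1}$ only grow.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by induction from Lemma~\ref{lem:mono}, because $G\subseteq G_i$.

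For (b), we have $P(H_0)\le n^2$. Suppose that $P(H_i)\le B_i$, and apply Lemma~\ref{lem:progress} with $J=H_i$ and $Q=V$. The sum in that lemma equals $2|E(G_i[Z_{i+1}])|-k|Z_{i+1}|$. By~\eqref{eq:stale} and $\mad(G)\le k$, this is at most $B_i/2$. Since $H_{i+1}\subseteq H_i[Z_{i+1}]$, we obtain $(k+1)P(H_{i+1})\le(k+\frac12)B_i$, as required.

For (c), the hypothesis gives $P(H_h)=0$, so $H_h$ has no heavy vertex. Every survivor then has exactly $k$ neighbors, all of them survivors. As $H_h\subseteq G$, the survivors lie in the $k$-core of $G$. Part (a) gives the reverse inclusion.

For (d), an $i$-epoch lies within a single $j$-epoch for every $j\le i$. So $G_0,\dots,G_i$ only grow during it, and the claim follows by induction from Lemma~\ref{lem:mono}.
\end{proof}

One update may change $Z_i$ in $\Omega(n)$ vertices, so we cannot afford to store $H_i$. Instead we store
\[
J_i=G_i-(F_0\cup\dots\cup F_{i-1}),
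\]
in which the peeled parts are cut off but not erased.

\begin{lemma}\label{lem:implicit}
We have $S(J_i)=Z_{i+1}$, $\partial(J_i)=F_i$ and $P(J_i)=P(H_i)$.
\end{lemma}

\begin{proof}
The equalities follow from three facts: $J_i[Z_i]=H_i$; no edge of $J_i$ leaves $Z_i$; and every vertex outside $Z_i$ is doomed in $J_i$. These are trivial for $i=0$. Suppose that they hold for $i$.

No edge of $F_0\cup\dots\cup F_i$ has both ends in $Z_{i+1}$, so $J_{i+1}[Z_{i+1}]=H_{i+1}$. The edges of $J_i$ leaving $Z_{i+1}$ are exactly those of $F_i$. Since $J_{i+1}\subseteq J_i-F_i$, no edge of $J_{i+1}$ leaves $Z_{i+1}$. Finally, Lemma~\ref{lem:mono} gives $S(J_{i+1})\subseteq S(J_i)=Z_{i+1}$.
\end{proof}

\subsection{Auxiliary data structure and algorithm}

We first show how to maintain a single round, in time proportional to the changes in its input and output.

\begin{lemma}\label{lem:round}
One can maintain an initially edgeless graph $J$, the number $P(J)$ and the set $\partial(J)$ under batches of edge updates. A batch of $x$ updates that changes $\partial(J)$ in $y$ edges takes $O(kx\log^2n+y\log n)$ amortized time, including listing those $y$ edges. Between batches, one can test whether $S(J)=\emptyset$ in $O(1)$ time, and whether $v\in S(J)$ in $O(\log n)$ time.
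\end{lemma}

\begin{proof}
Maintain the degrees and $P(J)$ directly. Keep the edges with two light ends in a component structure, and flag the deficient vertices. A vertex is doomed exactly when its component contains a deficient vertex. This supports both tests.

Call an edge \emph{mixed} if it has exactly one light end. Between batches, a mixed edge is \emph{marked} exactly when it is in $\partial(J)$. Each light vertex keeps a list of its marked mixed edges and a list of its unmarked ones. Two more flags record whether these lists are nonempty.

Apply the updates of a batch one at a time. An update \emph{affects} the updated edge, and all edges at an end of it that switches between light and heavy. Such an end has degree at most $k+1$, so $O(k)$ edges are affected. Unmark the affected edges, adjust the lists and the component structure, and call both ends of each affected edge \emph{touched}. This costs $O(k\log^2n)$ amortized time per update.

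At the end of the batch, inspect the component of each touched light vertex. If it contains a deficient vertex, use the flags to find and mark all its unmarked mixed edges. Otherwise, find and unmark all its marked mixed edges. A component of light vertices with no touched vertex has the same vertices, degrees and mixed edges as before the batch, so its marks are already correct.

Each change of mark costs $O(\log n)$ time. It concerns either one of the $O(kx)$ affected edges, or an edge whose membership in $\partial(J)$ has changed. Comparing the old and new marks of these edges gives the list of changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kcore}]
Each level $i$ stores $G_i$ and one copy of the structure of Lemma~\ref{lem:round}. That copy holds $J_i$ and $F_i$ as they were when the level was last \emph{refreshed}. The level also has a queue. An edge is put in this queue whenever it enters or leaves $G_i$, or enters or leaves a stored set $F_j$ with $j<i$. Initially the structures are edgeless, and every queue contains all edges of $G$.

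At time $0$ and after each update, we do the following.
\begin{enumerate}
\item Update every $G_i$. Inserted edges are added at once. Deleted edges are kept in a list, and when a new $i$-epoch starts, the listed edges that are absent from $G$ are removed from $G_i$.
\item For $i=0,1,\dots,h$:
\begin{enumerate}
\item Refresh level $i$. That is, empty its queue, decide for each queued edge whether it now belongs to $J_i$, and apply the differences as one batch.
\item If $P(J_i)>B_i$, report that $\mad(G)>k$ and stop until the next update.
\end{enumerate}
\item If no level stopped, use $S(J_h)$ as the vertex set of the $k$-core.
\end{enumerate}
When level $i$ is refreshed, all earlier levels have just been refreshed, so it receives the correct graph $J_i$. Correctness now follows from Lemma~\ref{lem:implicit} and parts (b) and (c) of Lemma~\ref{lem:levels}.

For the running time, consider a sequence of $x$ updates. We claim that the stored set $F_i$ changes $O(m+kx)$ times in total. Whenever a level $i\ge1$ is refreshed, level $i-1$ has just passed its test, so
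\[
P(H_i)\le P(H_{i-1})\le B_{i-1}\le2B_i .
\]
For $i=0$, the bound $P(H_0)\le 2B_0$ always holds.

Fix an $i$-epoch. By Lemma~\ref{lem:levels}(d), during this epoch the edges of $H_i$ stay in $H_i$, heavy vertices stay heavy, and survivors stay survivors. So an edge that is in $F_i$ at some time of the epoch can leave $F_i$ later in the epoch only because both its ends survive, and then it cannot return before the epoch ends. Hence each edge enters the stored set $F_i$ at most once in the epoch. Each edge that enters is an edge of $H_i$ with a heavy end at the last refresh of level $i$ in the epoch. There are therefore at most $2(k+1)B_i$ entries in the epoch.

In the first epoch there are also at most $m+x$ entries, since at most that many edges ever exist. The number of other $i$-epochs is at most $x/t_i\le8x/B_i$. So there are at most $m+x+16(k+1)x$ entries in total, and no more departures than entries. This proves the claim.

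Each $G_i$ changes $O(m+x)$ times. Thus each of the $h+1$ queues receives $O(h(m+kx))$ edges. For each queued edge, membership in $J_i$ is decided in $O(h\log n)$ time using search trees, and the update costs $O(k\log^2n)$ amortized time. Since $h=O(k\log n)$, the total time is
\[
O\bigl(h^2(m+kx)\,k\log^2n\bigr)=O\bigl((m+x)\,k^4\log^4n\bigr).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:deg}
There are deterministic fully dynamic algorithms, with $O(1)$ query time, for the following tasks.
\begin{enumerate}
\item[(a)] Solving $(a,2a)$-\GapDeg{} in $O(a^4\log^4n)$ amortized update time.
\item[(b)] Given $D\ge1$ with $d(G)\le D$ at all times, maintaining an integer $\hat d$ with $d(G)\le\hat d\le\mad(G)$ in $O(D^5\log^4n)$ amortized update time. In particular, $\hat d\le2d(G)-1$ whenever $G$ has an edge.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{thm:kcore} with $k=2a$, and answer \emph{low} exactly when it reports an empty core. If $d(G)\le a$, it does so, because $\mad(G)<2a$ by Lemma~\ref{lem:sparse}. If $d(G)\ge2a$, it does not.

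For (b), run the algorithm for $k=1,\dots,2D$. Let $\hat d+1$ be the least $k$ for which it reports an empty core; by (a), it does so for $k=2D$. Then $d(G)\le\hat d$. If $\hat d\ge1$, the copy with $k=\hat d$ reports either $\mad(G)>\hat d$ or a nonempty $\hat d$-core, and in both cases $\mad(G)\ge\hat d$. The last claim follows from Lemma~\ref{lem:sparse}.
\end{proof}

\section{\GapCore{} algorithms}\label{sec:core}

A query about a vertex must be answered even if another part of the graph is dense. So we can no longer stop when a budget is exceeded.

\subsection{Incremental algorithm}

Without deletions, the budgets are not needed.

\begin{theorem}\label{thm:inc}
Incremental $(a,2a)$-\GapCore{} can be solved deterministically with $O(a^3\log^4n)$ amortized update time and $O(\log n)$ query time.
\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:kcore} with $k=2a$, omitting step 2(b). Here $G_i=G$ for all $i$. On a query $v$, answer \emph{high} exactly when $v\in Z_{h+1}$. By Lemma~\ref{lem:levels}(a), this is correct if $K_v\ge2a$.

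Let $Q=\{v:K_v\le a\}$, and apply Lemma~\ref{lem:progress} to $H_i$ and $Q$. By Lemma~\ref{lem:sparse}, the sum on its right side is at most zero, and is negative if $Z_{i+1}$ meets $Q$. Hence $P_Q(H_{i+1})\le\frac{k}{k+1}P_Q(H_i)$ for $i<h$, which gives $P_Q(H_h)\le B_h<1$. Thus $P_Q(H_h)=0$. If $Z_{h+1}$ met $Q$, the right side of Lemma~\ref{lem:progress} for $H_h$ would be negative, which is impossible. So all vertices of $Q$ get the answer \emph{low}.

All the graphs $H_i$ only grow, so each edge enters each $F_i$ at most once. Each queue therefore receives $O(hm)$ edges, and the total time is $O(h^2m\,k\log^2n)=O(a^3m\log^4n)$.
\end{proof}

\subsection{Fully dynamic algorithm}

We work in \emph{phases} of $t$ updates, where $1\le t\le m$, and start each phase from scratch. Let $G^-$ consist of the edges that have been present throughout the current phase. We maintain the vertex set $A$ of the $(a+1)$-core of $G^-$ by peeling. That is, we start the phase with $A=V$, and remove a vertex from $A$ whenever it has at most $a$ neighbors in $G^-[A]$.

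When $v$ is removed from $A$, we create an \emph{arc} from $v$ to each of these at most $a$ neighbors. Arcs are kept until the phase ends, even if their edges are deleted. Every edge of $G^-$ with an end outside $A$ then carries an arc, directed away from the end removed first.

The \emph{load} $\lambda(v)$ is the number of edge insertions at $v$ in this phase, plus the number of arcs entering $v$ from active vertices. A vertex is \emph{active} if it is outside $A$ and has load at least $a$. These notions are defined by induction along the order of removal. During a phase, loads only increase and active vertices stay active. Let $X$ be the set of active vertices, and put $W=A\cup X$.

An active vertex receives at least as much load as it passes on. The next lemma uses this in a count similar to the one Brodal and Fagerberg~\cite{BF} use for edge orientations.

\begin{lemma}\label{lem:active}
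At all times:
\begin{enumerate}
\item[(a)] $W$ contains all vertices of the $2a$-core of $G$;
\item[(b)] $\deg_{G[W]}(v)\le a+\lambda(v)$ for every $v\in X$;
\item[(c)] $\sum_{v\in X}(\lambda(v)-a)\le2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\notin A$. Every edge of $G$ at $v$ was inserted in this phase, or carries one of the at most $a$ arcs leaving $v$, or carries an arc entering $v$ from a vertex removed earlier. If that earlier vertex is in $W$, then it is active. This proves (b).

If (a) fails, let $v$ be the first removed vertex of the $2a$-core that is not active. All vertices of the core removed before $v$ are active. The same classification, applied to the edges at $v$ in the core, gives $2a\le a+\lambda(v)$. So $v$ is active, a contradiction.

For (c), insertions contribute at most $2t$ to the sum of the loads, and at most $a|X|$ arcs leave active vertices.
\end{proof}

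\begin{theorem}\label{thm:full}
For every $1\le t\le m$, fully dynamic $(a,2a)$-\GapCore{} can be solved deterministically with $O((m/t)\log^2n)$ amortized update time and $O(at\log n)$ query time. For $t=\lceil\sqrt{m/a}\,\rceil$, both are $O(\sqrt{am}\log^2n)$.
\end{theorem}

\begin{proof}
Split $X$ into $L=\{v\in X:\lambda(v)=a\}$ and $T=\{v\in X:\lambda(v)>a\}$. By Lemma~\ref{lem:active}, the vertices of $L$ have degree at most $2a$ in $G[W]$. Also $|T|\le2t$, and the degrees of the vertices of $T$ in $G[W]$ sum to at most $2a|T|+2t=O(at)$.

We maintain the arcs, the loads and the adjacency lists of $G[W]$. We keep $G[L]$ in a component structure, and flag the vertices of $L$ that have degree less than $2a$ in $G[W]$. During a phase, a vertex moves only forward through the classes $A$, $V\setminus W$, $L$, $T$, so it moves at most three times. A move costs $O(\log^2n)$ amortized time for the vertex and for each incident edge or arc. An update costs $O(\log^2 n)$ more. So a phase takes $O(m\log^2n)$ time.

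To answer a query, consider the process that repeatedly deletes from $G[W]$ a vertex of $X$ of degree less than $2a$. Let $W^*$ be the set that remains. We answer \emph{high} for $v$ exactly when $v\in W^*$. By Lemma~\ref{lem:active}(a), $W^*$ contains the $2a$-core. On the other hand, $G[W^*]$ has minimum degree at least $a+1$. Indeed, vertices of $A$ have at least $a+1$ neighbors in $A$, and the other vertices have degree at least $2a\ge a+1$. So the answer is correct.

It remains to simulate the process quickly. Vertices of $L$ have degree at most $2a$, so the process deletes such a vertex once it has lost any neighbor. Hence each component of $G[L]$ is deleted entirely or not at all. It is deleted exactly when it contains a flagged vertex or is adjacent to a deleted vertex of $T$.

Scan the $O(at)$ edges of $G[W]$ at $T$, and replace each end in $L$ by the identifier of its component. Add the component of $v$ if $v\in L$. On the resulting multigraph, delete components by the rule just given, and delete a vertex of $T$ when fewer than $2a$ of its edges remain. This decides whether $v\in W^*$ in $O(at\log n)$ time, and does not modify the maintained structures.
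\end{proof}

\subsection{Arbitrary core values}

Let $f\colon\mathbb N\to\mathbb N$ be nondecreasing, with $f(j)\ge j$ for all $j$. An \emph{$f$-estimate} of $K_v$ is an integer in $[K_v,f(K_v)]$. We can now say exactly which guarantees $f$ are achievable in truly sublinear time.

\begin{corollary}\label{cor:all}
If $f(j)\ge2j-1$ for all $j\ge1$, then a deterministic fully dynamic algorithm reports an $f$-estimate for any queried vertex, with $O(m^{3/4}\log^2n)$ amortized update time and query time. Otherwise, under SETH, there is no such algorithm with polynomial preprocessing time and $O(m^{1-\delta})$ amortized update and query time, for any $\delta>0$.
\end{corollary}

\begin{proof}
If $f(a)\le2a-2$ for some $a\ge1$, then $a\ge2$, and $f$-estimates solve $(a,2a-1)$-\GapCore. The second claim thus follows from Theorem~\ref{thm:hard}.

For the first claim, let $D=\lceil m^{1/4}\rceil$. Recompute all core values in $O(m)$ time once every $D$ updates. The stored value $K'_v$ then satisfies $|K'_v-K_v|\le D$. Also run the algorithm of Theorem~\ref{thm:full} with $t=\lceil\sqrt m\,\rceil$ for each $a=1,\dots,4D$. The amortized update time is $O(m/D+D\sqrt m\log^2n)$.

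Consider a query $v$. If $v$ is isolated, return $0$. If $K'_v>3D$, return $K'_v+D$. In this case $K_v\ge2D+1$, so
\[
K_v\le K'_v+D\le K_v+2D\le2K_v-1 .
\]
Otherwise $1\le K_v\le4D$, and the copy with $a=4D$ answers \emph{low}. Regard the answer for $a=0$ as \emph{high}. Perform a binary search that keeps a \emph{high} answer at its left end and a \emph{low} answer at its right end. It finds an $a$ with answer \emph{high} at $a-1$ and \emph{low} at $a$. Then $a\le K_v\le2a-1$, and we return $2a-1$, which lies in $[K_v,2K_v-1]$. The search takes $O(D\sqrt m\log^2n)$ time.
\end{proof}

Table~\ref{tab:summary} collects the bounds for fixed gaps.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Range & $(a,b)$-\GapDeg & $(a,b)$-\GapCore\\\hline
$a<b\le2a-2$ & $m^{1-o(1)}$ (Theorem~\ref{thm:hard}; see also~\cite{MP}) & $m^{1-o(1)}$ \cite{CF}\\
$a<b=2a-1$ & $m^{1-o(1)}$ (Theorem~\ref{thm:hard}) & $m^{1-o(1)}$ (Theorem~\ref{thm:hard})\\\hline
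$b=2a$ & $O(\log^4n)$ (Corollary~\ref{cor:deg}) & $O(\sqrt m\log^2n)$ (Theorem~\ref{thm:full})\\
$b\ge2a+1$ & $O(\log n)$ \cite{DDGW} & $O(\log n)$ \cite{DDGW}\\\hline
\end{tabular}
\caption{Fully dynamic amortized time per operation, for fixed $a$ and $b$. The first two rows are lower bounds under SETH, and the last two are upper bounds. For \GapCore, the pair $(2,3)$ was shown to be hard and the pair $(1,2)$ to be polylogarithmic in~\cite{CF}.}
\label{tab:summary}
\end{table}

\section{Conclusion}\label{sec:conclusion}

Under SETH, telling core value or degeneracy at most $a$ from at least $b$ is as costly as recomputation, up to subpolynomial factors, if and only if $b<2a$. Thus $2K-1$ is the best guarantee available in truly sublinear time.

Two questions about the running time on the tractable side are not settled here. First, for fixed $a\ge2$, we do not know whether fully dynamic $(a,2a)$-\GapCore{} can be solved in polylogarithmic time. We proved this only for the degeneracy, for insertions only, and for graphs of maximum average degree at most $2a$. Second, our polylogarithmic bounds depend polynomially on $a$. The question from~\cite{CF} of a polylogarithmic $2$-approximation therefore remains open for large core values, although Corollary~\ref{cor:all} shows that no $m^{1-o(1)}$ lower bound holds for it.

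\end{document}
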